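# An elementary proof of the K-theory spectral sequence for real k-graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boersema and Gillaspy constructed a spectral sequence converging to the $\mathcal{CR}$ K-theory of the real C\*-algebra of a higher-rank graph with involution. Their proof uses real Takai duality, Kasparov's spectral sequence for crossed products, and the real Baum–Connes theorem for $\mathbb Z^k$. We give a short proof of their theorem, in full generality, from the basic properties of K-theory. We write the graph algebra as the quotient of a Toeplitz algebra by $k$ ideals. One rotation of a unit vector shows that every intersection of these ideals has the K-theory of the vertex algebra. The combinatorial chain complex then appears directly as the $E^1$ page.

## 1. Introduction

### The theorem

A *$k$-graph* is a countable category $\Lambda$ with a degree functor $d=(d_1,\dots,d_k):\Lambda\to\mathbb N^k$ having the unique factorization property [KP]. Write $r,s$ for range and source, $\Lambda^0$ for the vertices, and $v\Lambda^n$ for the paths of degree $n$ with range $v$. Let $\varepsilon_1,\dots,\varepsilon_k$ be the generators of $\mathbb N^k$, and put $[k]=\{1,\dots,k\}$. Throughout, $\Lambda$ is row-finite and has no sources, that is, $0<|v\Lambda^n|<\infty$ for all $v,n$.

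The algebra $C^*(\Lambda)$ is universal for partial isometries $s_\lambda$ such that the $s_v$ are mutually orthogonal projections, $s_\lambda s_\mu=s_{\lambda\mu}$ for composable paths, $s_\lambda^*s_\lambda=s_{s(\lambda)}$, and
$$s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*. \tag{CK}$$
Every $s_v$ is nonzero [KP].

An *involution* is a degree-preserving functor $\gamma:\Lambda\to\Lambda$ with $\gamma^2=\mathrm{id}$. It defines a conjugation (a conjugate-linear involutive \*-automorphism) of $C^*(\Lambda)$ by $s_\lambda\mapsto s_{\gamma(\lambda)}$. The fixed points form the real C\*-algebra $C^*_{\mathbb R}(\Lambda,\gamma)$.

For a complex C\*-algebra $C$ with conjugation and fixed-point algebra $C_{\mathbb R}$, we write
$$K(C)=K^{\mathcal{CR}}(C_{\mathbb R})=\{KO_*,KU_*\}.$$
This consists of the real K-theory of $C_{\mathbb R}$ and the complex K-theory of $C$. It is a $\mathcal{CR}$-module: it carries the operations of complexification, realification, conjugation, the two Bott periodicities, and multiplication by the generators $\eta\in KO_1(\mathbb R)$ and $\xi\in KO_4(\mathbb R)$.

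Let $D=c_0(\Lambda^0)$, with conjugation $\delta_v\mapsto\delta_{\gamma(v)}$, and put
$$A=K(D)=\bigoplus_{\text{fixed vertices}}K^{\mathcal{CR}}(\mathbb R)\ \oplus\bigoplus_{\text{two-vertex orbits}}K^{\mathcal{CR}}(\mathbb C).$$
Its $KU_0$ group is the free abelian group $\mathbb Z\Lambda^0$. We will see that $A$ has unique $\mathcal{CR}$-endomorphisms $\phi_1,\dots,\phi_k$ acting on $\mathbb Z\Lambda^0$ by the transposed adjacency matrices,
$$\phi_i[v]=\sum_{\lambda\in v\Lambda^{\varepsilon_i}}[s(\lambda)], \tag{1}$$
and that they commute. Let $\mathcal A$ be the Koszul complex
$$\mathcal A_p=\bigoplus_{S\subseteq[k],\ |S|=p}A\,\mathbf e_S,\qquad
\partial(a\,\mathbf e_S)=\sum_{l=1}^p(-1)^{l+1}(1-\phi_{i_l})(a)\,\mathbf e_{S\setminus\{i_l\}}, \tag{2}$$
where $S=\{i_1<\dots<i_p\}$.

**Theorem.** *Let $(\Lambda,\gamma)$ be a row-finite $k$-graph with involution and no sources.*

*(a) There is a spectral sequence of $\mathcal{CR}$-modules converging to $K^{\mathcal{CR}}(C^*_{\mathbb R}(\Lambda,\gamma))$ with $(E^1,d^1)\cong(\mathcal A,\partial)$. In particular, $E^2_{p,q}\cong H_p(\mathcal A)_q$, only the columns $0\le p\le k$ can be nonzero, and $E^{k+1}=E^\infty$.*

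*(b) Its edge map $A=E^1_{0,*}\to K^{\mathcal{CR}}(C^*_{\mathbb R}(\Lambda,\gamma))$ is induced by $\delta_v\mapsto s_v$.*

*(c) The complex $\mathcal A$ is isomorphic to the complex $\mathcal A^{(0)}$ of [BG], and as $\mathcal{CR}$-modules*
$$H_p(\mathcal A)\cong H_p\bigl(\mathbb Z^k,\ K^{\mathcal{CR}}(C^*_{\mathbb R}(\Lambda\times_d\mathbb Z^k,\gamma))\bigr).$$

### Previous work

The existence of a spectral sequence with these two descriptions of $E^2$ is the main theorem of Boersema and Gillaspy [BG, Theorems 3.5 and 3.10]. Their Theorems 3.14–3.16 spell out (2) for finite graphs of rank at most 3. The complex case is due to Evans [E].

The proof in [BG], the only one I know in the real case, follows that of Evans.

1. Real Takai duality identifies the stabilized graph algebra with a crossed product of an AF algebra by $\mathbb Z^k$.
2. Kasparov's spectral sequence [Ka, 6.10] is applied to this crossed product. The real Baum–Connes theorem [Sk] identifies its limit, and a KK-theoretic argument supplies the $\mathcal{CR}$-structure.
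3. The real forms of the matrix blocks of the AF algebra are determined.
4. A direct limit of complexes and an explicit chain homotopy reduce the group homology to $H_*(\mathcal A)$.

The related complex spectral sequences of Barlak [Ba] and Proietti–Yamashita [PY] also rest on Baum–Connes.

### What is new

The contribution is the proof. It uses no crossed products, duality, Kasparov products, Baum–Connes or Connes–Thom theorem, and no uniqueness theorem for graph algebras. It does not assume the exact sequences of Pimsner or Pimsner–Voiculescu. The analytic work is the explicit homotopy in Lemma 3. The skew product is not used to construct or compute the spectral sequence; it appears only in Section 5, to match the wording of [BG].

The construction also gives (b) with no further work. For our spectral sequence, this is the case $\ell=0$ of the naturality conjectured in [BG, Section 5], and it locates the vertex projections and the unit in K-theory. Like the theorem of [BG], ours gives no formula for $d^r$ when $r\ge2$, and we do not compare the higher differentials of the two constructions.

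Several ideas are borrowed, though everything beyond the standard facts in Section 2 and textbook homological algebra is proved here.

- Tensoring the generators with shifts comes from Pimsner and Voiculescu [PV].
- Lemma 3 adapts the rotation arguments of Cuntz [Cu] and Pimsner [P]. Fletcher [F] computes the complex K-theory of higher-rank Toeplitz algebras by iterating Pimsner's theorem, and Deaconu [D] uses the two Toeplitz ideals in rank two.
- Lemma 5 is a cubical form of the Mayer–Vietoris spectral sequence; compare [N].
- Lemma 1 is the observation of [BG, Lemma 3.11].

## 2. Standard facts

All algebras are complex C\*-algebras with conjugation. Subalgebras, ideals, homomorphisms and homotopies respect the conjugations. Tensor products are spatial. Operators on $\ell^2(\mathbb N)$ and $\ell^2(\mathbb N^2)$ are conjugated entrywise. All the auxiliary operators we define there have real matrices, so compatibility with conjugation will be automatic.

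A *K-equivalence* is a homomorphism inducing an isomorphism on $K$. We write $\mathbb K$ for the compact operators on $\ell^2(\mathbb N)$, $e_{mn}$ for its matrix units, and $e=e_{00}$.

**(K1) Exactness.** The functor $K$ is homotopy invariant, is continuous, and has natural long exact sequences. Induced maps and boundary maps commute with the $\mathcal{CR}$ operations [Sr, Bo]. With $\Sigma C=C_0((0,1),C)$, we identify $K_{n+1}(C)$ with $K_n(\Sigma C)$ by the boundary map of the cone extension
$$0\to\Sigma C\to C_0([0,1),C)\to C\to0.$$
A permutation of the coordinates of $\Sigma^mC$ acts on $K$ by its sign.

**(K2) Full corners.** If $C$ is separable and $Q$ is a conjugation-invariant multiplier projection, then $QCQ\subseteq\overline{\operatorname{span}}\,CQC$ is a K-equivalence. In particular, $x\mapsto x\otimes e$ is a K-equivalence $C\to C\otimes\mathbb K$.

For $KU$ this is the usual Morita invariance [Br]. The statement for $KO$ follows from it: on the mapping cone, $KU_*=0$, so the exact sequence $KU_{n+2}\to KO_n\xrightarrow{\eta}KO_{n+1}\to KU_{n+1}$ makes $\eta$ invertible, while $\eta^3=0$.

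**(K3) Differences of homomorphisms** [Cu]. Suppose $f,g:C\to N$ agree modulo an ideal $I$ of $N$. The algebra $\{(x,y)\in N\oplus N:x-y\in I\}$ is a split extension of $N$ by $I\oplus0$. Hence
$$[f,g]:=(f,g)_*-(g,g)_*$$
is a map $K(C)\to K(I)$. It is natural in $C$ and in the pair $(N,I)$, and is invariant under homotopies of such pairs $f,g$. If $f=g+h$, where $h:C\to I$ is a homomorphism orthogonal to $g$, then $[f,g]=h_*$.

**(K4) Filtrations** [So]. For a chain of ideals $0=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_k=X$, the long exact sequences form an exact couple. This gives a spectral sequence with $E^1_{p,q}=K_{p+q}(X_p/X_{p-1})$ and $d^r$ of bidegree $(-r,r-1)$. It converges to $K_{p+q}(X)$, filtered by the images of the $K_{p+q}(X_p)$. The differential $d^1$ is the boundary map into $K(X_{p-1})$ followed by the map to $K(X_{p-1}/X_{p-2})$. By (K1), the pages, differentials and limiting filtration all respect the $\mathcal{CR}$ operations.

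We also use Coburn's theorem [Co]: the algebra $\mathsf T$ generated by the unilateral shift $u$ on $\ell^2(\mathbb N)$ is the universal C\*-algebra generated by an isometry. Note that $1-uu^*=e$.

**Lemma 1.** *A $\mathcal{CR}$-endomorphism of $A$ is determined by its action on $KU_0=\mathbb Z\Lambda^0$.*

*Proof.* Complexification $KO_0\to KU_0$ is injective for $\mathbb R$ and $\mathbb C$, so the action on $KO_0$ is determined. These two groups generate $A$ under the operations. Indeed, $KU_*$ is generated by $KU_0$ under periodicity, $KO_*(\mathbb R)$ is generated by $[1]$ under $\eta$, $\xi$ and periodicity, and realification maps onto $KO_*(\mathbb C)$. ∎

## 3. A Toeplitz algebra and its ideals

We work in $C^*(\Lambda)^+\otimes\mathsf T^{\otimes k}$, where $+$ denotes unitization. Let $V_i$ be the shift in the $i$th copy of $\mathsf T$. For $n\in\mathbb N^k$ and $S\subseteq[k]$, put
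$$V^n=\prod_iV_i^{n_i},\qquad Q_i=1-V_iV_i^*,\qquad Q_S=\prod_{i\in S}Q_i,\qquad t_\lambda=(s_\lambda\otimes1)V^{d(\lambda)}.$$
The $t_\lambda$ satisfy the defining relations of $C^*(\Lambda)$ other than (CK). They also satisfy
$$V^n(V^n)^*t_v=t_vV^n(V^n)^*=\sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^*, \tag{3}$$
$$Q_it_\lambda=\begin{cases}t_\lambda Q_i&\text{if }d_i(\lambda)=0,\\0&\text{otherwise,}\end{cases} \tag{4}$$
$$t_\mu^*t_\nu=\sum_{\substack{\mu\mu'=\nu\nu'\\ d(\mu\mu')=d(\mu)\vee d(\nu)}}t_{\mu'}t_{\nu'}^*. \tag{5}$$
Here (3) follows from (CK), and (4) from $Q_iV_i=0$. For (5), put $n=d(\mu)\vee d(\nu)$, the coordinatewise maximum. Insert (CK) in degree $n$ between $s_\mu^*$ and $s_\nu$, and use $(V^{d(\mu)})^*V^{d(\nu)}=V^{n-d(\mu)}(V^{n-d(\nu)})^*$.

For $J\subseteq[k]$, let $\Lambda_J$ be the set of paths whose degree is supported in $J$. By (5),
$$T_J=\overline{\operatorname{span}}\{t_\mu t_\nu^*:\mu,\nu\in\Lambda_J\}$$
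is the C\*-algebra generated by $\{t_\lambda:\lambda\in\Lambda_J\}$. We identify $T_\emptyset$ with $D$.

By (3), $V^n(V^n)^*$ multiplies $T_J$ into itself whenever $n$ is supported in $J$. Hence so does $Q_S$ for $S\subseteq J$, and
$$I_S^J=\overline{\operatorname{span}}\,T_JQ_ST_J$$
is the ideal of $T_J$ generated by the projections $t_vQ_S$. When $J=[k]$ we write simply $T$, $I_S$ and $I_i=I_{\{i\}}$. Thus $I_\emptyset=T$.

**Lemma 2.**

*(a) The assignment $t_\lambda\mapsto s_\lambda$ induces an isomorphism $T/(I_1+\dots+I_k)\cong C^*(\Lambda)$.*

*(b) $I_S=\bigcap_{i\in S}I_i$.*

*(c) For $S\subseteq J$, the map $a\mapsto aQ_S$ is a K-equivalence $T_{J\setminus S}\to I_S^J$.*

*Proof.* (a) Applying the character $u\mapsto1$ in each copy of $\mathsf T$ sends $t_\lambda$ to $s_\lambda$ and kills each $I_i$. Conversely, (3) shows that the images of the $t_\lambda$ in the quotient satisfy (CK) for $n=\varepsilon_i$. By induction and unique factorization they satisfy it for all $n$. The universal property of $C^*(\Lambda)$ gives the inverse map.

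(b) By (4), $Q_St_\mu t_\nu^*Q_{S'}$ is either $0$ or $t_\mu Q_{S\cup S'}t_\nu^*$. So $I_S\cap I_{S'}=I_SI_{S'}\subseteq I_{S\cup S'}$. The reverse inclusion holds because $Q_{S\cup S'}=Q_SQ_{S'}$.

(c) The map is an injective homomorphism, since $T_{J\setminus S}$ and $Q_S$ occupy different tensor factors. By (4), its image is $Q_ST_JQ_S$. Apply (K2). ∎

The next lemma is the main step.

**Lemma 3.** *For $i\in J$, the inclusion $\iota:T_{J\setminus\{i\}}\to T_J$ is a K-equivalence.*

*Proof.* Put $I=I^J_{\{i\}}$ and $\sigma(x)=V_ixV_i^*$. Since $\sigma(t_\lambda)=t_\lambda-t_\lambda Q_i$, the map $\sigma$ restricts to an endomorphism of $T_J$ that agrees with the identity modulo $I$. Define
$$b=[\mathrm{id},\sigma]:K(T_J)\to K(I).$$
On $T_{J\setminus\{i\}}$ we have the orthogonal decomposition $a=\sigma(a)+aQ_i$. So $b\iota_*$ is induced by $a\mapsto aQ_i$, and is an isomorphism by Lemma 2(c). It therefore suffices to prove that $b$ is injective.

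*The rotation.* Let $h_{m,n}$ be the standard basis of $\ell^2(\mathbb N^2)=\ell^2(\mathbb N)\otimes\ell^2(\mathbb N)$. Let $P$ be the projection onto the closed span of $\{h_{m,n}:m\ge n\}$. For $0\le\theta\le\pi/2$, consider the isometries
$$w_\theta=u(1-e)+\cos\theta\;e_{10}+\sin\theta\;e_{00},\qquad w_0=u.$$
The operator $u\otimes w_\theta$ acts by
$$h_{m,n}\mapsto h_{m+1,n+1}\quad(n\ge1),\qquad h_{m,0}\mapsto\cos\theta\;h_{m+1,1}+\sin\theta\;h_{m+1,0}.$$
It preserves both the range and the kernel of $P$. Hence $W_\theta=(u\otimes w_\theta)P$ is an isometry of the range of $P$. The same formulas give
$$W_0W_0^*=P-1\otimes e,\qquad W_{\pi/2}=W_0^2W_0^*+u\otimes e. \tag{6}$$

By Coburn's theorem there is a homomorphism $\mathsf T\to\mathcal B(\ell^2(\mathbb N^2))$ with $1\mapsto P$ and $u\mapsto W_\theta$. Write $C^*(\Lambda)^+\otimes\mathsf T^{\otimes k}=R\otimes\mathsf T$, singling out the $i$th copy of $\mathsf T$. Tensoring with $\mathrm{id}_R$ gives a homotopy of homomorphisms
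$$\rho_\theta:R\otimes\mathsf T\to R\otimes\mathcal B(\ell^2(\mathbb N^2)),\qquad
\rho_\theta(t_\lambda)=\bigl(t_\lambda\otimes w_\theta^{d_i(\lambda)}\bigr)P,$$
where we write $P$ for $1_R\otimes P$. By (6),
$$\rho_0(Q_i)=1\otimes e,\qquad \rho_{\pi/2}(x)=\rho_0(\sigma(x))+x\otimes e. \tag{7}$$
For the second identity, the right side is a sum of two orthogonal homomorphisms, and it agrees with the left side on $R\otimes1$ and on $V_i$.

*The ranges.* We have $P(x\otimes e_{nm})=V_i^nV_i^{*n}x\otimes e_{nm}$. So $P$, and hence each $\rho_\theta(t_\lambda)$, multiplies $T_J\otimes\mathbb K$ into itself on both sides. Thus $T_J\otimes\mathbb K$ is an ideal in the C\*-algebra
$$N=\rho_0(T_J)+T_J\otimes\mathbb K.$$
Since $w_\theta-u$ is compact, all the $\rho_\theta$ map $T_J$ into $N$ and agree modulo this ideal. Moreover, $\rho_0(t_vQ_i)=t_v\otimes e$ by (7), so $\rho_0(I)\subseteq T_J\otimes\mathbb K$.

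*Conclusion.* By (K3) and (7), as maps $K(T_J)\to K(T_J\otimes\mathbb K)$,
$$(\rho_0|_I)_*\circ b=[\rho_0,\rho_0\sigma]=[\rho_{\pi/2},\rho_0\sigma]=(x\mapsto x\otimes e)_*.$$
The last map is an isomorphism, so $b$ is injective. ∎

**Corollary 4.** *For each $S\subseteq[k]$, the map $D\to I_S$, $\delta_v\mapsto t_vQ_S$, induces an isomorphism $A\cong K(I_S)$. The endomorphisms $\phi_i$ of (1) exist, are unique and commute. For $i\notin S$, the inclusion $I_{S\cup\{i\}}\subseteq I_S$ induces $1-\phi_i$ on $A$.*

*Proof.* The map is the composite $D=T_\emptyset\subseteq T_{[k]\setminus S}\to I_S$. It is a K-equivalence by Lemmas 3 and 2(c).

For $i\notin S$, relations (3) and (4) give
$$t_vQ_{S\cup\{i\}}=t_vQ_S-\sum_{\lambda\in v\Lambda^{\varepsilon_i}}(t_\lambda Q_S)(t_\lambda Q_S)^*.$$
The $t_\lambda Q_S$ are partial isometries in $I_S$ with orthogonal ranges and initial projections $t_{s(\lambda)}Q_S$. So the $\mathcal{CR}$-endomorphism of $A$ induced by the inclusion acts on $KU_0$ by
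$$[v]\mapsto[v]-\sum_{\lambda\in v\Lambda^{\varepsilon_i}}[s(\lambda)].$$
Subtracting it from the identity gives an endomorphism $\phi_i$ satisfying (1). By Lemma 1 it is unique, and in particular independent of $S$. The adjacency matrices commute by unique factorization, so the $\phi_i$ commute, again by Lemma 1. ∎

## 4. The spectral sequence of $k$ ideals

**Lemma 5.** *Let $I_1,\dots,I_k$ be ideals in any algebra $T$. Put $I_S=\bigcap_{i\in S}I_i$ and $I_\emptyset=T$. There is a spectral sequence of $\mathcal{CR}$-modules*
$$E^1_{p,q}=\bigoplus_{|S|=p}K_q(I_S)\ \Longrightarrow\ K_{p+q}\bigl(T/(I_1+\dots+I_k)\bigr).$$
*On the summand $S=\{i_1<\dots<i_p\}$, the differential $d^1$ is the sum over $l$ of the maps induced by $I_S\subseteq I_{S\setminus\{i_l\}}$, with signs $(-1)^{l+1}$. The edge map on $E^1_{0,*}=K(T)$ is induced by the quotient map.*

*Proof.* Form the iterated mapping cone
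$$X=X(T;I_1,\dots,I_k)=\{f\in C_0([0,1)^k,T): f(x)\in I_i\text{ whenever }x_i=0\}.$$

*The filtration.* The cube $[0,1)^k$ is the disjoint union of the faces
$$F_S=\{x:x_i=0\iff i\in S\}\cong(0,1)^{k-|S|}.$$
Let $X_p\subseteq X$ be the ideal of functions vanishing on every $F_S$ with $|S|>p$. Then $X_{-1}=0$, $X_0=\Sigma^kT$ and $X_k=X$. The set $U_S=\bigcup_{S'\subseteq S}F_{S'}$ is open, and $Y_S=C_0(U_S,I_S)$ is contained in $X_{|S|}$.

Restriction to faces gives a map $X_p\to\bigoplus_{|S|=p}C_0(F_S,I_S)$. Its kernel is $X_{p-1}$, and it maps $Y_S$ onto the summand indexed by $S$. Therefore
$$X_p/X_{p-1}\cong\bigoplus_{|S|=p}\Sigma^{k-p}I_S,\qquad X=\sum_SY_S. \tag{8}$$

*The limit.* We claim that pointwise reduction $X\to\Sigma^k(T/\sum_iI_i)$ is a K-equivalence. This is trivial for $k=0$. For $k>0$, let $I_i'$ be the image of $I_i$ in $T/I_k$, and consider
$$X\longrightarrow X(T/I_k;I_1',\dots,I_{k-1}',0)=\Sigma X(T/I_k;I_1',\dots,I_{k-1}').$$
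Finite intersections of ideals are products, so $I_S$ maps onto $\bigcap_{i\in S}I_i'$. Thus each $Y_S$ maps onto its counterpart, and the map is surjective by (8). Its kernel consists of the $I_k$-valued functions in $X$. For these the condition at $x_k=0$ is vacuous, so the kernel is a cone in the variable $x_k$ and is contractible. The claim follows by induction on $k$.

Now apply (K4), shifting the index $q$ by $k$. We obtain
$$E^1_{p,q}=K_{p+q-k}(X_p/X_{p-1})=\bigoplus_{|S|=p}K_q(I_S)
\ \Longrightarrow\ K_{p+q-k}(X)\cong K_{p+q}\Bigl(T\big/\sum_iI_i\Bigr).$$
The edge map is induced by $\Sigma^kT=X_0\subseteq X\to\Sigma^k(T/\sum_iI_i)$, as asserted.

*The differential.* Let $|S|=p$. By naturality for $Y_S\subseteq X_p$, the map $d^1$ on the summand $S$ is the boundary map of the surjection $Y_S\to C_0(F_S,I_S)$, followed by restriction to the faces $F_{S'}$ with $|S'|=p-1$. This restriction is zero unless $S'=S\setminus\{i_l\}$ for some $l$.

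In that case, restricting $Y_S$ to $F_S\cup F_{S'}\cong[0,1)\times F_S$ gives the cone extension of $C_0(F_S,I_S)$ in the variable $x_{i_l}$. Its boundary map is the suspension isomorphism. So the component $K_q(I_S)\to K_q(I_{S'})$ is induced by inclusion, up to the sign of moving $x_{i_l}$ from the front to its place among the coordinates of $F_{S'}$. It passes $i_l-l$ coordinates, so this sign is $(-1)^{i_l-l}$. Multiplying each summand $S$ by $\prod_{i\in S}(-1)^{i-1}$ changes the sign to $(-1)^{l+1}$ and leaves the column $p=0$ unchanged. ∎

**Proof of parts (a) and (b) of the Theorem.** Apply Lemma 5 to the algebra $T$ and the ideals $I_i$ of Section 3. By Lemma 2(a), the limit is $K(C^*(\Lambda))=K^{\mathcal{CR}}(C^*_{\mathbb R}(\Lambda,\gamma))$. By Lemma 2(b) and Corollary 4, $(E^1,d^1)$ is the complex (2). It lies in the columns $0\le p\le k$, so $d^r=0$ for $r>k$. The edge map is induced by $D\subseteq T\to C^*(\Lambda)$, which sends $\delta_v$ to $s_v$. ∎

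## 5. Comparison with the skew product

It remains to prove (c). We first recall the definitions used in [BG].

The skew product $\Lambda\times_d\mathbb Z^k$ has paths $(\lambda,m)$, with range $(r(\lambda),m)$ and source $(s(\lambda),m+d(\lambda))$. Its involution is $\gamma\times\mathrm{id}$. The group $\mathbb Z^k$ acts on $B=C^*(\Lambda\times_d\mathbb Z^k)$ by $\beta_n(s_{\lambda,m})=s_{\lambda,m+n}$. For $m\in\mathbb Z^k$, put
$$B_m=\overline{\operatorname{span}}\{s_{\mu,m-d(\mu)}s^*_{\nu,m-d(\nu)}:s(\mu)=s(\nu)\}.$$
The defining relations show that these spanning elements are matrix units, so $B_m\cong\bigoplus_v\mathbb K(\ell^2(s^{-1}(v)))$. They also show that $B_m\subseteq B_n$ for $m\le n$ and that $\bigcup_mB_m$ is dense in $B$; see [KP, Lemma 5.4]. By definition, $\mathcal A^{(0)}$ is the complex (2) with $A$ replaced by $K(B_0)$ and $\phi_i$ replaced by the map induced by
$$B_0\subseteq B_{\varepsilon_i}\xrightarrow{\ \beta_{-\varepsilon_i}\ }B_0.$$

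**Proof of part (c) of the Theorem.** The map $\delta_v\mapsto s_{v,m}$ identifies $D$ with a full corner of $B_m$. So $K(B_m)=A$ by (K2), and under these identifications $\beta_n:B_m\to B_{m+n}$ induces the identity.

For $\lambda$ of degree $\varepsilon_i$, the partial isometry $s_{\lambda,m}$ lies in $B_{m+\varepsilon_i}$ and has initial projection $s_{s(\lambda),m+\varepsilon_i}$. By (CK), the inclusion $B_m\subseteq B_{m+\varepsilon_i}$ therefore acts on $KU_0$ by (1). By Lemma 1 it induces $\phi_i$. Hence $\mathcal A^{(0)}\cong\mathcal A$.

Let $L_+=\mathbb Z[z_1,\dots,z_k]$ act on $A$ by $z_i\mapsto\phi_i$ and on $\mathbb Z$ by $z_i\mapsto1$. Let $L=\mathbb Z[z_1^{\pm1},\dots,z_k^{\pm1}]$. By continuity,
$$K(B)=\varinjlim_m K(B_m)\cong L\otimes_{L_+}A,$$
where $a\in K(B_m)$ corresponds to $z^{-m}\otimes a$. Then $\beta_n$ acts as $z^{-n}$, which identifies $L$ with the group ring of $\mathbb Z^k$. Since the localization $L$ is flat over $L_+$,
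$$H_p(\mathbb Z^k,K(B))=\operatorname{Tor}^L_p(\mathbb Z,L\otimes_{L_+}A)\cong\operatorname{Tor}^{L_+}_p(\mathbb Z,A)\cong H_p(\mathcal A).$$
The last isomorphism holds because the Koszul complex of the regular sequence $1-z_1,\dots,1-z_k$ is a free $L_+$-resolution of $\mathbb Z$ [W, §§3.2 and 4.5]. These isomorphisms are natural in the $L_+$-module $A$, so they commute with the $\mathcal{CR}$ operations. ∎

## References

[Ba] S. Barlak, *On the spectral sequence associated with the Baum–Connes conjecture for $\mathbb Z^n$*, arXiv:1504.03298.

[Bo] J. L. Boersema, *Real C\*-algebras, united K-theory, and the Künneth formula*, K-Theory 26 (2002).

[BG] J. L. Boersema and E. Gillaspy, *K-theory for real k-graph C\*-algebras*, arXiv:2108.09303. Numbering follows the version of August 2021.

[Br] L. G. Brown, *Stable isomorphism of hereditary subalgebras of C\*-algebras*, Pacific J. Math. 71 (1977).

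[Co] L. A. Coburn, *The C\*-algebra generated by an isometry*, Bull. Amer. Math. Soc. 73 (1967).

[Cu] J. Cuntz, *K-theory and C\*-algebras*, in Lecture Notes in Math. 1046, Springer, 1984.

[D] V. Deaconu, *Iterating the Pimsner construction*, arXiv:0707.1710.

[E] D. G. Evans, *On the K-theory of higher rank graph C\*-algebras*, New York J. Math. 14 (2008), 1–31.

[F] J. Fletcher, *Iterating the Cuntz–Nica–Pimsner construction for compactly aligned product systems*, arXiv:1706.08626.

[Ka] G. G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988).

[KP] A. Kumjian and D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000), 1–20.

[N] S. Naarmann, *A Mayer–Vietoris spectral sequence for C\*-algebras and coarse geometry*, arXiv:1812.11442.

[P] M. V. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997).

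[PV] M. Pimsner and D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980).

[PY] V. Proietti and M. Yamashita, *Homology and K-theory of dynamical systems I. Torsion-free ample groupoids*, arXiv:2006.08028.

[Sk] T. Schick, *Real versus complex K-theory using Kasparov's bivariant KK-theory*, Algebr. Geom. Topol. 4 (2004).

[So] C. Schochet, *Topological methods for C\*-algebras I: spectral sequences*, Pacific J. Math. 96 (1981).

[Sr] H. Schröder, *K-theory for real C\*-algebras and applications*, Pitman Research Notes in Math. 290, Longman, 1993.

[W] C. A. Weibel, *An introduction to homological algebra*, Cambridge University Press, 1994.
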